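\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\tf}{{\tilde f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Control Barrier Function-Based Safety Filters: Necessary and Sufficient Conditions for Preserving Almost Global Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

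\begin{document}
\maketitle

\begin{abstract}
A safety filter built from a Control Barrier Function (CBF) keeps a system safe, but can destroy the global stability provided by the nominal controller. This paper determines when the loss can be avoided by choosing the parameters of the filter. We ask that every safe trajectory converge and that the undesired equilibria be finitely many hyperbolic saddles, which makes the origin almost globally asymptotically stable. The main result covers fully actuated nonlinear systems of dimension at least three, any smooth stabilizing nominal controller, and any connected safe set with smooth compact boundary. Under a generic transversality condition, (i) such a filter exists if and only if each connected piece of the boundary through which the nominal flow exits has a point on its rim where the second Lie derivative of the CBF is positive. We also show that (ii) every nominal controller passes this test after a uniformly small change; (iii) in the plane, the exact criterion includes one further condition, which is global; and (iv) linear closed loops among convex obstacles meet the criterion in every dimension. For underactuated systems, (v) we show how a filter can inherit the Lyapunov function of another safe controller, and (vi) we characterize when a single-input filter can stabilize a whole compact safe set.
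\end{abstract}

\section{Introduction}

Safety filters split control design in two. A nominal controller is designed for stability, and a quadratic program (QP) corrects it whenever a Control Barrier Function (CBF) condition would be violated~\cite{Ames}. The split is justified only if the correction does not undo the stabilization. Mestres, Chen, Dall'Anese and Cort\'es~\cite{MCDC} ask when the filtered system keeps the stability of the nominal one, and exhibit three ways in which it fails to: stable undesired equilibria, unbounded trajectories, and limit cycles. A designer who observes one of these needs to know whether the filter is badly tuned or whether no tuning can help. This paper gives exact answers.

\textbf{Literature review}. Undesired equilibria of CBF-based controllers are studied in~\cite{Reis,Tan}, and the region of attraction of the origin is estimated in~\cite{Cortez}. The location and local stability of these equilibria are largely independent of the CBF~\cite{Indep}. The global analysis in~\cite{MCDC} is mainly planar, and gives almost global stability for certain linear systems with one ellipsoidal obstacle. Later work treats linear plants with affine constraints, a setting complementary to ours. It includes sufficient conditions for global stability~\cite{MMA,Multi,Lawan} and a complete planar classification~\cite{Kiss}. Minimum phase conditions appear in~\cite{Choi}. The work closest in aim is~\cite{Policy}, which tunes the nominal gain and the filter numerically, without a guarantee that almost global stability is attainable. Other approaches alter the QP by reshaping a Lyapunov constraint or adding tangential constraints~\cite{ReisAguiar,Circ,Xue}. When there is no nominal controller to respect, navigation functions give almost global convergence on any compact connected domain~\cite{KR}. We know of no earlier necessary and sufficient condition for a given nonlinear nominal controller to admit an almost globally stabilizing filter.

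We borrow two ideas from topology. The classification of boundary points by the contact of a flow is due to Morse~\cite{Morse} and was developed by Katz~\cite{Katz}; our lift-off points are his concave tangencies. The fast oscillations in Section~\ref{sec:real} come from convex integration~\cite{Nash,Gromov}.

\textbf{Statement of contributions}. We fix the plant, the safe set and the nominal controller, and regard the CBF, the class $\mathcal K_\infty$ function and the weight of the QP as design parameters.
\begin{enumerate}
\item We identify an obstruction, called a \emph{pocket}, that defeats every design. It is detected by the signs of two Lie derivatives on the boundary (Proposition~\ref{prop:pocket}).
\item Our main result is that, for fully actuated systems of dimension at least three, pockets are the only obstruction (Theorem~\ref{thm:main}). In their absence, one design removes all three failures above, whatever the topology of the safe set. Pockets themselves can be removed by a uniformly small change of the nominal controller (Corollary~\ref{cor:dense}).
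\item We give the exact criterion in the plane (Theorem~\ref{thm:plane}), and show that it is strictly stronger (Example~\ref{ex:hook}).
\item Almost every stable linear closed loop meets the criterion among any finite family of disjoint smooth convex obstacles, with no curvature condition (Corollary~\ref{cor:convex}).
\item For any number of inputs, a filter can inherit the Lyapunov function of a safe controller that agrees with it near the boundary and never reverses the nominal velocity (Theorem~\ref{thm:real}). This gives an exact criterion for single-input systems (Theorem~\ref{thm:single} and Corollary~\ref{cor:single}).
\end{enumerate}
The QP keeps its standard form throughout, with one constraint and no memory.

\section{Preliminaries}

\subsection{Notation}

Throughout, $n\ge2$ and smooth means $C^\infty$. We write $\Int S$, $\partial S$ and $\overline S$ for the interior, boundary and closure of a set, and $L_Zh=\nabla h^\top Z$ for the Lie derivative. A \emph{cutoff} is a smooth, compactly supported function with values in $[0,1]$. A vector \emph{opposes} a nonzero vector if it is a negative multiple of it. A \emph{saddle} is a hyperbolic equilibrium with eigenvalues on both sides of the imaginary axis. For partitions of unity, transversality and the density of Morse functions we refer to~\cite{Hirsch}.

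\subsection{Control barrier functions and safety filters}

Consider $\dot x=f(x)+g(x)u$, with $x\in\R^n$, $u\in\R^m$ and $f,g$ smooth. A smooth nominal controller $k$ makes the origin globally asymptotically stable for $\tf=f+gk$. We denote the nominal flow by $\varphi_t$. We fix a smooth, positive definite, radially unbounded $V$ with $L_\tf V<0$ off the origin, which exists by~\cite[Theorem 4.17]{Khalil}. The following is assumed throughout.

\begin{assumption}[Safe set]
The safe set $\Cc$ is the closure of its interior, which is connected and contains the origin. Its boundary is a nonempty compact smooth hypersurface.
\end{assumption}

Thus either $\Cc$ or its complement is bounded.

\begin{definition}[Design]
A \emph{design} is a triple $(h,\alpha,G)$ of smooth maps such that:
\begin{enumerate}
\item $\Cc=\{h\ge0\}$ and $\partial\Cc=\{h=0\}$;
\item $\alpha:\R\to\R$ is an increasing bijection with $\alpha(0)=0$ and $\alpha'(0)>0$;
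\item $h$ is a strict CBF: for each $x\in\Cc$, some $u$ satisfies $\nabla h^\top(f+gu)+\alpha(h)>0$;
\item the \emph{weight} $G(x)\in\R^{m\times m}$ is symmetric and positive definite.
\end{enumerate}
\end{definition}

As in~\cite{MCDC}, the filtered system is $\dot x=F(x):=\tf(x)+g(x)v(x)$, where
\[
v(x)=\arg\min_{z\in\R^m}\big\{z^\top G(x)z:\ \nabla h(x)^\top(\tf(x)+g(x)z)+\alpha(h(x))\ge0\big\}.
\]
Let $\eta=L_\tf h+\alpha(h)$, $b=g^\top\nabla h$ and $\Ac=\{x\in\Cc:\eta(x)\le0\}$. Strictness gives $b\ne0$ on $\Ac$, and
\begin{equation}\label{eq:F}
F=\tf-\eta\,\frac{gG^{-1}b}{b^\top G^{-1}b}\ \text{ on }\Ac,\qquad F=\tf\ \text{ on }\Cc\setminus\Ac.
\end{equation}
This formula extends $F$ to a locally Lipschitz field near $\Cc$, and has three immediate consequences.
\begin{itemize}
\item[(F1)] $L_Fh=\max\{L_\tf h,-\alpha(h)\}$. Hence $\Cc$ and $\Int\Cc$ are forward invariant.
\item[(F2)] $F=\tf$ near the origin. Moreover, $F$ never opposes $\tf$ on $\Cc$, because $L_\tf h<L_Fh\le0$ wherever they differ.
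\item[(F3)] Every other equilibrium in $\Cc$, called \emph{undesired}, has $h=0$ and $\eta<0$. Near it, $F$ is smooth and tangent to $\partial\Cc$. Its eigenvalues are $-\alpha'(0)$ and those of $F|_{\partial\Cc}$, cf.~\cite{MCDC,Indep}.
\end{itemize}

\section{Problem Statement}

A locally Lipschitz field cannot make all of $\Cc$ the region of attraction of a stable equilibrium unless $\Cc$ is contractible. We therefore allow undesired equilibria, provided they are saddles.

\begin{definition}[Stability-preserving design]
A design is \emph{stability-preserving} if its undesired equilibria are finitely many saddles and every trajectory in $\Cc$ converges to an equilibrium.
\end{definition}

Such a design has no unbounded trajectories, limit cycles or stable undesired equilibria. The points that do not converge to the origin lie on finitely many stable manifolds of dimension less than $n$. The region of attraction of the origin is therefore open, dense and of full measure in $\Cc$.

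\begin{problem}
Given $f$, $g$, $k$ and $\Cc$, decide whether a stability-preserving design exists.
\end{problem}

\section{Obstructions and Design Freedom for Control-Affine Systems}\label{sec:general}

This section describes what a design cannot change on the boundary and what it can change in the interior. Only Section~\ref{sec:pockets} is needed for the main result.

\subsection{Pockets}\label{sec:pockets}

The nominal flow exits $\Cc$ through $\Gamma=\{x\in\partial\Cc:L_\tf h(x)<0\}$.

\begin{assumption}[Regular rim]\label{as:rim}
Zero is a regular value of $L_\tf h|_{\partial\Cc}$.
\end{assumption}

This transversality condition is generic, and is needed only where stated. Under it, $\Gamma$ has finitely many components, and their closures are disjoint compact manifolds with boundary. We call $\overline P\setminus P$ the \emph{rim} of a component $P$. On the rim, $\tf$ is tangent to $\partial\Cc$. Each rim is nonempty: otherwise $P$ would be a compact hypersurface separating $\R^n$, and nominal trajectories on its far side could not reach the origin.

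\begin{definition}[Lift-off points and pockets]
A rim point is a \emph{lift-off point} if $L^2_\tf h>0$ there. A component of $\Gamma$ is a \emph{pocket} if its rim contains no lift-off point.
\end{definition}

These notions depend only on $\tf$ and $\Cc$, since two admissible functions $h$ differ by a smooth positive factor. At a lift-off point, the nominal trajectory grazes the boundary from the safe side. If the nominal flow is pictured as rain, the inside of a round flask contains a pocket, while the top of a ball is not one.

\begin{proposition}[Pockets defeat every design]\label{prop:pocket}
Let Assumption~\ref{as:rim} hold and let $P$ be a pocket. Then no design is stability-preserving. If $L^2_\tf h<0$ on the whole rim of $P$, then for every design there is a nonempty open set of safe states that do not converge to the origin.
\end{proposition}

\begin{proof}
On $P$, the field $F$ is tangent to $\partial\Cc$. On the rim it equals $\tf$, is tangent to $\partial\Cc$, and satisfies $L_F(L_\tf h)\le0$. So $F$ lies in the tangent cone of $\overline P$ at every point, and $\overline P$ is forward invariant by Nagumo's theorem~\cite{Blanchini}. If the design were stability-preserving, every point of $P$ would converge within $\partial\Cc$ to a saddle. By (F3), the local stable manifold of a saddle for $F|_{\partial\Cc}$ has dimension at most $n-2$. Countably many locally Lipschitz images of such manifolds cannot cover $P$, which has dimension $n-1$.

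For the second claim, let $Q$ be a compact neighborhood of $\overline P$ in $\Cc$ with $Q\cap\overline\Gamma=\overline P$. The compact sets $Q_\eps=\{x\in Q:h\le\eps,\ \eta\le0\}$ decrease to $\overline P$ as $\eps\to0$. On the rim, $L_\tf\eta=L^2_\tf h<0$. Hence, for small $\eps$, the set $Q_\eps$ lies in the relative interior of $Q$, and $L_F\eta<0$ on $Q_\eps\cap\{\eta=0\}$. Also $L_Fh=-\alpha(h)$ on $Q_\eps$. So $Q_\eps$ is forward invariant. It has nonempty interior and does not contain the origin.
\end{proof}

\subsection{Replacing a safe controller by a filter}\label{sec:real}

By (F2), a filter cannot reverse the nominal velocity. The next result shows that, for the purpose of decreasing a Lyapunov function in the interior, this is its only limitation.

\begin{theorem}[Filters inherit Lyapunov functions]\label{thm:real}
Let $(h_0,\alpha,G_0)$ be a design, with correction $v_0$ and filtered field $F_0$. Let $N$ be open with compact closure in $\Int\Cc\setminus\{0\}$. Let $\kappa:\Cc\to\R^m$ be continuous and equal to $v_0$ outside $N$, and put $Y=\tf+g\kappa$. Let $W$ be smooth on $\Cc\setminus\{0\}$. Suppose that
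\begin{enumerate}
\item $L_Yh_0+\alpha(h_0)>0$ on $N$;
\item $L_YW<0$ on $\overline N$;
\item $Y$ does not oppose $\tf$ at any point of $N$.
\end{enumerate}
Then there are a design $(h,\alpha,G)$ and a smooth $\hat W$, equal to $(h_0,\alpha,G_0)$ and $W$ outside a compact subset of $N$, such that $L_F\hat W<0$ on $\overline N$.
\end{theorem}

\begin{proof}
We add a fine sawtooth to $h_0$, which makes the filter imitate $Y$ except in thin layers. A second sawtooth, added to $W$, makes the nominal field acceptable in those layers.

\emph{Step 1: directions of oscillation.} Let $Y_s=\tf+sg\kappa$. Choose $s_0\in(0,1)$ so that $Y':=Y_{s_0}$ satisfies $L_{Y'}W<0$ on $\overline N$. Put
\[
\mu=L_Yh_0+\alpha(h_0),\qquad\mu'=L_{Y'}h_0+\alpha(h_0),\qquad S=\{x\in\overline N:L_\tf W\ge0,\ \mu'\ge0\}.
\]
At a point of $\partial N$ with $L_\tf W\ge0$ we have $F_0=Y\ne\tf$. The filter is then active, so $\mu=0$ and $\mu'<0$. Hence $S$ is a compact subset of $N$.

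On $S$, the vectors $\tf$ and $Y$ are linearly independent by (ii) and (iii). So at each point of $S$ there is a linear function $\ell$ with
\begin{equation}\label{eq:ell}
0<\ell(Y)<\mu,\qquad\ell(\tf)>0,\qquad\ell(Y')>\mu',
\end{equation}
obtained by taking $\ell(Y)=\mu/2$ and $\ell(\tf)$ large. Cover $S$ by finitely many open sets $U_i$, with $\overline U_i\subset N$, such that a fixed $\ell_i$ satisfies~\eqref{eq:ell} on $\overline U_i$. Take cutoffs $a_i,\bar a_i$ supported in $U_i$, with $\sum a_i\le1$ everywhere, $\sum a_i=1$ on $S$, and $\bar a_i=1$ on $\supp a_i$. Let $\beta=\sum a_i\ell_i$. Then $\beta(Y)<\mu$ on $N$. Also $\beta(Y')\ge0$ everywhere and $\beta(Y')>\mu'$ on $S$. By compactness, there is $\delta>0$ such that on $\overline N$
\begin{equation}\label{eq:delta}
\min\{L_\tf W,\ \mu'-\beta(Y')\}\le-\delta,\qquad L_YW\le-\delta,\qquad L_{Y'}W\le-\delta.
\end{equation}

\emph{Step 2: the oscillations.} Choose $M>0$ with $L_\tf W-M\ell_i(\tf)\le-\delta$ on $\overline U_i$ for all $i$. Choose $\nu>0$ with $\nu\sum\bar a_i\ell_i(Z)\le\delta/2$ for $Z=\tf,Y,Y'$. For a short enough interval $J\subset\R/\mathbb Z$, there are smooth $1$-periodic functions $\sigma_1,\sigma_2$ with
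\[
\sigma_1'\ge-1,\quad\sigma_1'=-1\text{ off }J,\qquad\sigma_2'\le\nu,\quad\sigma_2'=-M\text{ on }J.
\]
Define
\[
h=h_0+\eps\sum_ia_i\,\sigma_1(\ell_i(x)/\eps),\qquad\hat W=W+\eps\sum_i\bar a_i\,\sigma_2(\ell_i(x)/\eps).
\]
Up to errors $O(\eps)$ supported in $K=\bigcup\overline U_i$, we have $\alpha(h)=\alpha(h_0)$, $dh=dh_0+\sum a_i\sigma_1'\ell_i$ and $d\hat W=dW+\sum\bar a_i\sigma_2'\ell_i$. Therefore, for small $\eps$:
\begin{itemize}
\item[(a)] $h>0$ and $L_Yh+\alpha(h)>0$ on $N$;
\item[(b)] $L_Y\hat W<0$ and $L_{Y'}\hat W<0$ on $\overline N$;
\item[(c)] at each point of $\overline N$, either $L_\tf\hat W<0$ or $L_{Y'}h+\alpha(h)<0$.
\end{itemize}
To see (c), suppose first that $a_i(x)>0$ and $\ell_i(x)/\eps\in J$ for some $i$. Then $L_\tf\hat W\le-\delta/2+O(\eps)$. Otherwise $dh=dh_0-\beta+O(\eps)$ and $L_\tf\hat W\le L_\tf W+\delta/2+O(\eps)$, and~\eqref{eq:delta} applies.

\emph{Step 3: the weight.} By (a), $h$ is a strict CBF and $b^\top\kappa>-\eta\ge0$ on $\Ac\cap N$. The set $K'=\{x\in\overline N:L_{F_0}W\ge0\}$ is a compact subset of $N$. Take a cutoff $\chi$ supported in $N$ and equal to $1$ on $K\cup K'$. Lemma~\ref{lem:weight} gives a continuous weight $\hat G$ with $\hat G^{-1}b=\kappa$ on $\Ac\cap\supp\chi$.

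With this weight, the filtered field on $\supp\chi$ is $Y_s$, where $s\in[0,1)$ is the least number with $L_{Y_s}h+\alpha(h)\ge0$. By (c), either $L_\tf\hat W<0$ or $s>s_0$. In both cases (b) and convexity give $L_{Y_s}\hat W<0$.

Set $G^{-1}=\chi\hat G^{-1}+(1-\chi)G_0^{-1}$. By~\eqref{eq:F}, the resulting field is $Y_s$ on $K\cup K'$, a convex combination of $Y_s$ and $F_0$ on the rest of $\supp\chi$, and $F_0$ elsewhere. So $L_F\hat W<0$ on $\overline N$. This strict inequality persists when $\hat G$ is replaced by a close smooth approximation.
\end{proof}

\subsection{Single-input systems}

When $m=1$ the weight plays no role, and $F=\tf-(L_\tf h/L_gh)g$ on $\Gamma$. So the values of $F$ on $\partial\Cc$, and hence the trajectories contained in $\partial\Cc$, are the same for all designs, cf.~\cite{Indep}.

\begin{theorem}[Global stabilization with one input]\label{thm:single}
Let $m=1$, let $\Cc$ be compact, and suppose that some design exists. There is a design under which all of $\Cc$ converges to the origin if and only if the following hold:
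\begin{enumerate}
\item no filtered trajectory remains in $\partial\Cc$ for all $t\ge0$;
\item there is a smooth $\kappa_0$, vanishing near the origin, such that $Y_0=\tf+g\kappa_0$ points strictly inward on $\partial\Cc$, never opposes $\tf$ on $\Cc$, and steers all of $\Cc$ to the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} Condition (i) is clear. For (ii), choose $\Uc=\{V<c\}$ with closure in $\Int\Cc$ and $v=0$ near $\overline\Uc$. By compactness, all trajectories enter $\Uc$ within a common time. Strictness and a partition of unity give a smooth $\kappa_1$, zero near $\overline\Uc$, with $\tf+g\kappa_1$ strictly inward on $\partial\Cc$. Let $\kappa_0$ be a close smooth approximation of $(1-\eps)v+\eps\kappa_1$ that vanishes near $\overline\Uc$. Then $Y_0$ is strictly inward and, for small $\eps$, uniformly close to $F$. Its trajectories enter $\Uc$ by Gronwall's inequality. On the compact set $\Cc\setminus\Uc$, the field $F$ neither vanishes nor opposes $\tf$, so the same holds for $Y_0$.

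\emph{Sufficiency.} Take any design $(h_0,\alpha,G_0)$, and multiply $\alpha$ by a large constant so that $L_{Y_0}h_0+\alpha(h_0)>0$ on $\Cc$. Choose $\Uc$ as above, with $\kappa_0=v_0=0$ near $\overline\Uc$. The origin attracts $\Cc$ uniformly under $Y_0$, so the backward $Y_0$-trajectory of each $x\in\Cc\setminus\{0\}$ reaches $\partial\Cc$ after a time $T(x)\ge0$. By transversality, $T$ is smooth and $\nabla T$ is a positive multiple of $\nabla h_0$ on $\partial\Cc$. Thus $L_{Y_0}T=1$ on $\Cc\setminus\{0\}$, and $L_{F_0}T\ge0$ on $\partial\Cc$.

Let $\phi_t$ be the flow of $F_0$. By (i), (F1) and compactness, $\phi_{t_0}(\partial\Cc)\subset\Int\Cc$ for some $t_0$. The function $-\int_0^{t_0}h_0(\phi_t(x))\,dt$ is Lipschitz near $\partial\Cc$. Its derivative along $F_0$ is $h_0-h_0\circ\phi_{t_0}$, which is continuous and negative on $\partial\Cc$. Mollifying it and cutting off gives a smooth $\zeta$ with $L_{F_0}\zeta<0$ on $\partial\Cc$. For small $\eps$, and then small $\delta$, the function $W=-T+\eps\zeta$ satisfies
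\[
L_{Y_0}W<0\ \text{ on }\Cc\setminus\{0\},\qquad L_{F_0}W<0\ \text{ on }\{0\le h_0\le2\delta\}.
\]

Let $\chi:\R\to[0,1]$ be continuous, zero exactly on $(-\infty,\delta]$, and equal to $1$ on $[2\delta,\infty)$. Put $\kappa=\chi(h_0)\kappa_0+(1-\chi(h_0))v_0$ and $N=\{h_0>\delta\}\setminus\overline\Uc$. Hypotheses (i) and (ii) of Theorem~\ref{thm:real} hold by convexity. If $Y$ opposed $\tf$ at some point, $g$ would be parallel to $\tf$ there. Then $Y_0$ and $F_0$, and hence $Y$, would be nonnegative multiples of $\tf$. So hypothesis (iii) holds too. The theorem gives a design with $L_F\hat W<0$ on the compact set $\Cc\setminus\Uc$. Every trajectory therefore enters $\Uc$, where $F=\tf$.
\end{proof}

\begin{corollary}[Linear plants with convex safe sets]\label{cor:single}
In Theorem~\ref{thm:single}, suppose that $\tf(x)=\tilde Ax$, that $g=B$ is constant, and that $\Cc$ is convex. Then condition (i) alone is necessary and sufficient.
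\end{corollary}

\begin{proof}
We verify (ii). Choose linear coordinates in which $x^\top\tilde Ax<0$ for $x\ne0$. Let $\mathbb B$ be the closed unit ball, take $\eps>0$ with $\eps\mathbb B\subset\Cc$, and consider the Minkowski sums
\[
\Cc_s=\eps s(1-s)\,\mathbb B+\max\{0,2s-1\}\,\Cc,\qquad0<s\le1.
\]
Their support functions increase strictly with $s$, so each $x\in\Cc\setminus\{0\}$ lies on exactly one boundary $\partial\Cc_{s(x)}$. The outer unit normal $p$ there is unique, and both $s$ and $p$ are continuous in $x$. The point $x$ is a nonzero nonnegative combination of $p$ and a point $y\in\partial\Cc$ with outer normal $p$. If $p^\top B=0$, strictness gives $p^\top\tilde Ay<0$, and so $p^\top\tilde Ax<0$. A partition of unity now yields a smooth $\kappa_0$, zero near the origin, with $p^\top Y_0<0$ on $\Cc\setminus\{0\}$. Then $s(x)$ decreases strictly along the trajectories of $Y_0$, which therefore converge to the origin.

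Opposition can occur only on the line spanned by $\tilde A^{-1}B$, which meets $\Cc\setminus\{0\}$ in two segments. On each, $Y_0=\lambda(x)\tf$, where $\lambda$ is continuous, never zero, and equal to $1$ near the origin. Hence $\lambda>0$.
\end{proof}

\section{Stability-Preserving Filters for Fully Actuated Systems}\label{sec:full}

In this section, $g(x)$ has rank $n$ for all $x$. Strictness then reduces to $\nabla h\ne0$ on $\partial\Cc$.

Call a smooth vector field $w$ with $L_wh=1$ a \emph{correction field}. If $w$ is a correction field defined near $\Ac$, then Lemma~\ref{lem:weight}, applied to $b$ and $g^\top(gg^\top)^{-1}w$, gives a weight for which
\begin{equation}\label{eq:w}
F=\tf-\eta w\quad\text{on }\Ac.
\end{equation}
Correction fields can be patched with partitions of unity. Where $\eta<0$, any smooth $Z$ with $L_Zh=-\alpha(h)$ has the form~\eqref{eq:w}, with $w=(\tf-Z)/\eta$.

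\subsection{From Lyapunov functions to weights}

\begin{proposition}[Certificate for the weight]\label{prop:cert}
Fix the first two entries $h,\alpha$ of a design. Let $W:\Cc\to\R$ be smooth with compact sublevel sets, and suppose that
\begin{enumerate}
\item $L_\tf W<0$ at every $x\ne0$ with $\eta\ge0$;
\item $\nabla W$ is not a nonpositive multiple of $\nabla h$ at any point with $\eta<0$;
\item $W|_\Gamma$ is a Morse function without local minima.
\end{enumerate}
Then some weight $G$ makes $(h,\alpha,G)$ stability-preserving.
\end{proposition}

\begin{proof}
On $\overline\Gamma\setminus\Gamma$, the field $\tf$ is tangent to $\partial\Cc$ and decreases $W$. Hence the critical set $E$ of $W|_\Gamma$ is compact, and so finite. Near each $x\in\Ac$ we find a correction field for which~\eqref{eq:w} gives $L_FW<0$ on $\Ac\setminus E$.

If $\eta(x)=0$, then $w=\nabla h/\|\nabla h\|^2$ works by (i). If $\eta(x)<0$, let $\Pi$ be the orthogonal projection onto $\nabla h^\perp$, and take
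\[
Z=-\alpha(h)\frac{\nabla h}{\|\nabla h\|^2}-M\,\Pi\nabla W,\qquad L_ZW=-\alpha(h)\frac{\nabla h^\top\nabla W}{\|\nabla h\|^2}-M\|\Pi\nabla W\|^2.
\]
If $\Pi\nabla W(x)\ne0$, then $L_ZW<0$ near $x$ for large $M$. Otherwise $\nabla h^\top\nabla W>0$ near $x$ by (ii). With $M=1$ we then have $L_ZW<0$ at the nearby points of $\Cc$, except where $h=0$ and $\Pi\nabla W=0$, that is, except on $E$.

Patch these choices, using only one of them near each point of $E$. Then $L_FW<0$ on $\Cc\setminus(E\cup\{0\})$, and $F=0$ on $E\cup\{0\}$. By LaSalle's principle, every trajectory converges to a point of this finite set. Near $E$, the field $F|_{\partial\Cc}$ is the negative gradient of $W|_{\partial\Cc}$. By (iii) and (F3), the points of $E$ are saddles.
\end{proof}

\subsection{Dimension three and higher}

\begin{theorem}[Pockets are the only obstruction]\label{thm:main}
Let the system be fully actuated with $n\ge3$, and let Assumption~\ref{as:rim} hold. A stability-preserving design exists if and only if there is no pocket.

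In that case, given any design $(h_0,\alpha,G_0)$ and $\eps>0$, there is a stability-preserving design $(h,\alpha,G)$ with $h=h_0$ outside a compact subset of $\Int\Cc$ of volume less than $\eps$.
\end{theorem}

The nominal Lyapunov function $V$ satisfies (i) and (ii) of Proposition~\ref{prop:cert}, but can have local minima on $\Gamma$. The proof carries the low values of $V$ along thin strips, from near the origin to the lift-off points. It then lowers the function on $\Gamma$ until no local minimum remains. Finally, it reshapes the CBF so that the filter is active along the strips.

\begin{proof}
Necessity is Proposition~\ref{prop:pocket}. Suppose that there is no pocket. Let $q=L_\tf h_0$, and fix $0<c<\min_{\partial\Cc}V$. The set $\{V\le c\}$ is connected, so it lies in $\Int\Cc$.

\emph{Step 1: flow boxes.} For each component $P_i$ of $\Gamma$, choose a lift-off point $e_i$. Choose a neighborhood $U_i$ of $e_i$ on which $L_\tf q>0$ and $V>c$, and such that $U_i\cap\overline\Gamma\subset\overline P_i$. At $e_i$, the hypersurface $\{q=0\}$ is transverse both to $\partial\Cc$ and to $\tf$. Start an arc $\gamma_i$ at $e_i$ inside this hypersurface, entering $\Int\Cc$ transversally. Continue it through the connected set $\Int\Cc\setminus\{0\}$ to a point of $\{V<c\}$.

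Crossings of curves have codimension $n>2$, and tangency to $\tf$ has codimension $n-1>1$. By transversality, a perturbation away from the initial pieces makes the arcs embedded, disjoint, and nowhere tangent to $\tf$.

Lemma~\ref{lem:arc}(i) gives a function $\theta$ near $\gamma_i$ with $\theta=0$ on $\gamma_i$ and $L_\tf\theta>0$. After shrinking $U_i$, we have $\theta=q$ on $U_i$. Let $D_i$ be a thin open neighborhood of $\gamma_i$ in the hypersurface $\{\theta=0\}$. For small $\tau$, the map $(d,t)\mapsto\varphi_t(d)$ identifies $D_i\times(-3\tau,3\tau)$ with an open box $B_i$, in which $\tf=\partial_t$. We take the boxes disjoint, away from the origin, and of total volume less than $\eps$. We also arrange that each fiber $\{d\}\times[-3\tau,3\tau]$ lies in $\Int\Cc$ or in $U_i$.

On a fiber in $U_i$, the function $h_0$ is strictly convex in $t$, with its minimum at $t=0$. Since $h_0\ge0$ on $\gamma_i$, we get $h_0>0$ on $\gamma_i\times\{\tau\le|t|\le3\tau\}$. Shrinking $D_i$, we obtain
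\begin{equation}\label{eq:box}
D_i\times\{\tau\le|t|<3\tau\}\subset\Int\Cc,\qquad\Gamma\cap B_i\subset\Sigma_i\times(-\tau,0),
\end{equation}
where $\Sigma_i=\{d\in D_i:h_0(d)\le0\}\subset U_i$.

\emph{Step 2: placing the minimum on the rim.} Let $X_i$ be a compactly supported vector field on $D_i$ that has $\gamma_i$ as an integral curve, and let $\psi^i_s$ be its flow. We have $V>c$ on $\Sigma_i$, only a compact part of $\Sigma_i$ moves, and $e_i\in\Sigma_i$ reaches $\{V<c\}$. So there is a first time $s_i>0$ at which $\psi^i_s(\Sigma_i)$ meets $\{V\le c\}$. Thus
\[
V\circ\psi^i_{s_i}\ge c\ \text{ on }\Sigma_i,\quad\text{with equality at some }e_i'\in\Sigma_i.
\]
If $h_0(e_i')<0$, then $\psi^i_\delta(e_i')\in\Sigma_i$ for small $\delta>0$, and this point would reach $\{V\le c\}$ earlier. Hence $h_0(e_i')=0$. Since also $q(e_i')=0$, the point $e_i'$ lies on the rim of $P_i$.

Let $\sigma(t)$ be a cutoff equal to $1$ on $[-\tau,\tau]$ and supported in $(-2\tau,2\tau)$. Define a diffeomorphism $\Phi$ of $\R^n$ and a vector field $Y$ by
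\[
\Phi(d,t)=\big(\psi^i_{s_i\sigma(t)}(d),\,t\big),\qquad Y=\partial_t-s_i\sigma'(t)X_i\qquad\text{in }B_i,
\]
and by $\Phi=\mathrm{id}$, $Y=\tf$ elsewhere. Then $D\Phi\,Y=\tf\circ\Phi$. Consequently $W_1=V\circ\Phi$ satisfies $L_YW_1<0$ off the origin. By~\eqref{eq:box}, $Y=\tf$ outside a compact set $S\subset\Int\Cc\cap\bigcup B_i$.

We claim that $W_1>c$ on $\Gamma$. Outside the boxes, $W_1=V>c$ on $\Gamma$. For $(d,t)\in\Gamma\cap B_i$, \eqref{eq:box} gives
\[
W_1(d,t)=V\big(\varphi_t(\psi^i_{s_i}(d))\big)>V\big(\psi^i_{s_i}(d)\big)\ge c.
\]
On the other hand, $W_1(e_i')=c$. So the minimum of $W_1$ on $\overline P_i$ is attained only on the rim.

\emph{Step 3: removing local minima.} The function $W_1|_{\partial\Cc}$ has no critical point on a rim, where $Y=\tf$ is tangent to $\partial\Cc$. Lemma~\ref{lem:minima} therefore gives a smooth $\rho\ge0$, with compact support in $\Gamma$, such that $W_1|_\Gamma-\rho$ is a Morse function without local minima.

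The points $\varphi_{-s}(x)$, with $x\in\Gamma$ near $\supp\rho$ and $0\le s<\delta$, form a collar in $\Cc$. For small $\delta$ it avoids $S$ and the origin. Let $\lambda$ be smooth and nonincreasing, with $\lambda(0)=1$ and $\lambda=0$ on $[\delta/2,\infty)$. Put $\hat\rho(\varphi_{-s}(x))=\rho(x)\lambda(s)$, and $\hat\rho=0$ outside the collar. Then $L_Y\hat\rho=-\rho\lambda'\ge0$. Hence $W=W_1-\hat\rho$ satisfies
\begin{equation}\label{eq:YW}
L_YW<0\quad\text{on }\Cc\setminus\{0\},
\end{equation}
as well as hypothesis (iii) of Proposition~\ref{prop:cert}. It equals $V$ outside a compact set, so its sublevel sets are compact.

\emph{Step 4: the CBF.} Choose $M$ with $\alpha(s)<Ms$ for $0<s\le1$. Let $\chi$ be a cutoff equal to $1$ near $S$ and supported in $\Int\Cc\cap\bigcup B_i$. Define
\[
h=\chi\,e^{-M(t+3\tau)}+(1-\chi)h_0.
\]
This function is positive on $\Int\Cc$ and equals $h_0$ near $\partial\Cc$. Since $L_\tf t=L_Yt=1$ in the boxes, on $S$ we have $L_\tf h=L_Yh=-Mh<-\alpha(h)$.

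A point with $\eta\ge0$ thus lies outside $S$, where $Y=\tf$. So~\eqref{eq:YW} gives hypothesis (i) of Proposition~\ref{prop:cert}. At a point with $\eta<0$ we have $L_Yh<0$, whether or not it lies in $S$. Together with~\eqref{eq:YW}, this gives hypothesis (ii). The proposition now provides $G$.
\end{proof}

If the minimum of $V$ on each $\overline P_i$ is already attained only on the rim, Step 3 suffices, and one can keep $h=h_0$ and tune the weight alone. The next consequence does not require Assumption~\ref{as:rim}.

\begin{corollary}[Every nominal controller is close to one that can be filtered]\label{cor:dense}
Let the system be fully actuated with $n\ge3$. For every $\eps>0$ there is a smooth globally stabilizing controller $k'$ that admits a stability-preserving design, satisfies $\sup\|k'-k\|<\eps$, and equals $k$ outside the $\eps$-neighborhood of $\partial\Cc$.
\end{corollary}

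\begin{proof}
Let $q=L_\tf h|_{\partial\Cc}$. We can replace $q$ by any smooth, uniformly close function $q'$. To do so, add to $\tf$ a small field that is supported near $\partial\Cc$ and equals $(q'-q)\nabla h/\|\nabla h\|^2$ on it. Full actuation realizes this as a small change of $k$, and $V$ remains a Lyapunov function.

First subtract a small regular value from $q$, which secures Assumption~\ref{as:rim}. Next pick a rim point $e$ of each pocket. Since $\dim\partial\Cc\ge2$, there is a diffeomorphism $\psi$ of $\partial\Cc$, supported in arbitrarily small balls about these points, that fixes each $e$ and rotates $\tf(e)$ so that $dq(D\psi(e)\tf(e))>0$. Take $q'=q\circ\psi$, which is uniformly close to $q$ and has zero as a regular value. The new components are the sets $\psi^{-1}(P_i)$, and each $e$ has become a lift-off point. Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Planar systems}

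In the plane, the arcs of Step 1 need not exist. For $0<c<\min_{\partial\Cc}V$ and $R>\max_{\partial\Cc}V$, let $\Omega=\{x\in\Cc:c\le V\le R\}$. Its \emph{outer curve} is the boundary component that surrounds the others. This is part of $\partial\Cc$ if $\Cc$ is compact, and is $\{V=R\}$ otherwise.

\begin{definition}[Passage]
A \emph{passage} is a simple regular $C^1$ arc in $\Omega$, for some such $c$ and $R$, whose velocity never opposes $\tf$. It starts on the outer curve at a point where $\tf$ points strictly into $\Omega$, and ends on $\{V=c\}$. It meets $\partial\Omega$ only at its endpoints, and does so transversally.
\end{definition}

\begin{theorem}[Exact criterion in the plane]\label{thm:plane}
Let the system be fully actuated with $n=2$, and let Assumption~\ref{as:rim} hold. A stability-preserving design exists if and only if there is no pocket and there is a passage.
\end{theorem}

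\begin{proof}
\emph{Necessity.} Pockets are excluded by Proposition~\ref{prop:pocket}. If $\Cc$ is compact, the maximum of $V$ on $\Cc$ is attained on the outer curve, and $\tf$ points strictly inward there. The filtered trajectories entering near that point fill an open set, so one of them converges to the origin. If $\Cc$ is unbounded, take instead a trajectory that starts in $\{V>\max_{\partial\Cc}V\}$ and converges to the origin. In both cases the trajectory is simple. By (F1) and (F2), it lies in $\Int\Cc$ for $t>0$ and never opposes $\tf$. Taking $c$ and $R$ to be regular values of $V$ along it, we can cut a passage out of it.

\emph{Sufficiency.} Smooth the passage, and bend it near its endpoints so that it follows the nominal flow there. No opposition arises, because the passage and $\tf$ cross $\partial\Omega$ in the same sense. Call the result $\gamma(s)$, with $s\ge0$. Let $S\subset\Int\Omega$ be a compact subarc such that $\dot\gamma=\tf$ outside $S$ and near its ends.

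We first make $\gamma$ a filtered trajectory. Take any design $(h_0,\alpha,G_0)$. Lemma~\ref{lem:arc}(ii) gives a positive function $\theta$ near $S$ that has positive derivative along both $\tf$ and $\gamma$. Set $h=\chi e^{-M\theta}+(1-\chi)h_0$, where the cutoff $\chi$ is supported close to $S$ and equals $1$ on a neighborhood $N$ of $S$. For large $M$, we have $\eta<0$ on $N$. Extend $\dot\gamma$ to a smooth field $Y$ that equals $\tf$ outside a compact subset of $N$ and satisfies $L_Y\theta>0$ on $N$. On $\Ac\cap\Int\Cc$, choose the correction field for which
\[
F=-\alpha(h)\,Y/L_Yh,
\]
a positive multiple of $Y$. This correction field is smooth, since $\eta<0$ on $N$ and $w=\tf/L_\tf h$ wherever $Y=\tf$.

We next prescribe the motion on the boundary. Each component of $\Gamma$ is an arc. At its ends $L^2_\tf h\ne0$ by Assumption~\ref{as:rim}, and $\tf$ points out of the arc exactly at the lift-off ends. Take $w=\nabla h/\|\nabla h\|^2$ near the ends. Complete $F$ along the arc with no zero if one end is a lift-off point, and with a single hyperbolic repelling zero if both are. Extend this correction field to a neighborhood of $\overline\Gamma$. Patch it with the interior one in a collar of $\partial\Cc$ that avoids $\gamma\cap\Ac$, $\{V\le c\}$ and $\{V\ge R\}$.

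The undesired equilibria of this design are finitely many saddles, and $\gamma$ is part of a trajectory that converges to the origin. All trajectories are bounded, with limit sets in $\{V\le R\}$.

Suppose that some limit set is not a single equilibrium. By the Poincar\'e--Bendixson theorem~\cite[Chapter VII]{Hartman}, it is a periodic orbit or consists of saddles and orbits joining them. In the second case it contains an unstable branch of each of its saddles, and following these branches produces a cycle. In both cases we obtain an oriented simple closed curve $J$, made of orbits, none of whose points converges to the origin.

The tangent of $J$ never opposes $\tf$, by (F2). At a saddle, $J$ arrives transversally to $\partial\Cc$ and leaves along it. Its tangent therefore turns within the half-plane $\{\xi:\nabla h^\top\xi\le0\}$, which does not contain $-\tf$. So $\tf$ and the tangent have the same winding number along $J$, and this number is $\pm1$ by the theorem of turning tangents~\cite[Chapter VII]{Hartman}. Hence $J$ encloses the origin. It must then meet the trajectory through $\gamma$, which runs from the outer curve to the origin. This is a contradiction.
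\end{proof}

\begin{example}[An obstacle with no pocket and no passage]\label{ex:hook}
Let $\dot x=u$, $k(x)=-x$ and $V=\|x\|^2$. Write $x=e^r(\cos\frac{\pi s}8,\sin\frac{\pi s}8)$, so that $\tf=-\partial_r$ points downward in the $(s,r)$-plane. Consider the polygonal arc with vertices
\[
(1,1),\ (-6,1),\ (0,-2),\ (7,-2),\ (9,2),\ (16,2),\ (22,-1),\ (15,-1).
\]
Its translates by multiples of $(16,0)$ are disjoint, and each hooks into the next. Round its corners and thicken it slightly to a smooth disk, with nonzero boundary curvature at the six vertical tangents. Let the unsafe set be the interior of the image of this disk. Both assumptions hold.

The set $\Gamma$ consists of the upper faces of the three pieces along which $s$ is monotone. The first has two lift-off ends. The second has one, at the outer side of the bend $(22,-1)$. The third has one, at the tip $(15,-1)$. So there is no pocket.

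The translates of the disk and the segments $I_j^-=\{16j\}\times[-2,-1]$ and $I_j^+=\{16j\}\times[1,2]$ divide the plane into an upper region, a lower region, and one corridor for each $j\in\mathbb Z$. The $j$th corridor borders the upper region only along $I_j^-$, and the lower region only along $I_j^+$. A lifted passage would thus cross some $I_j^-$ and later $I_j^+$.

After a small perturbation, the passage is transverse to the line $s=16j$. It then has two consecutive crossings of this line of which the later is higher. Close the subarc between them with a downward segment. The tangent of the resulting simple closed curve never points upward, even while turning at the two corners. This contradicts the theorem of turning tangents. So there is no passage, and no design is stability-preserving.

Now carry out the construction in the proof of Theorem~\ref{thm:plane} with $h=h_0$, $Y=\tf$ and $\alpha(z)=z$. For every $\alpha(z)=az$ with $a\ge1$, the resulting weight gives bounded trajectories and exactly one undesired equilibrium, a saddle. Some bounded trajectory must then fail to converge. Hence the convergence statement for large slopes in~\cite[Proposition 4.5]{MCDC}, as given in the preprint, needs further hypotheses. We do not use that statement.
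\end{example}

\subsection{Linear closed loops and convex obstacles}

Stable undesired equilibria and limit cycles already occur for linear systems with one spherical obstacle~\cite{MCDC}. Under full actuation, they can be removed without changing the nominal gain.

\begin{corollary}[Convex obstacles]\label{cor:convex}
Let the system be fully actuated with $n\ge2$, and let $\tf(x)=\tilde Ax$ with $\tilde A$ Hurwitz. Let $\Cc=\mathcal X\setminus\bigcup_j\Int O_j$, where $\mathcal X$ is $\R^n$ or a smooth compact convex body, and the $O_j\subset\Int\mathcal X\setminus\{0\}$ are finitely many disjoint smooth compact convex bodies. Assumption~\ref{as:rim} holds for almost every $\tilde A$, and whenever it holds a stability-preserving design exists.
\end{corollary}

\begin{proof}
The map $(x,\tilde A)\mapsto\nabla h(x)^\top\tilde Ax$ is a submersion for $x\in\partial\Cc$, so the first claim follows from parametric transversality. Choose linear coordinates in which $V=\|x\|^2$ is a nominal Lyapunov function.

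\emph{No pockets.} Suppose that $P$ is a pocket, and let $\omega$ be smooth with $L_\tf\omega<0$ on $\overline P$. At a minimizer of $\omega|_{\overline P}$ on the rim, we would have $d\omega=-\mu\,d(L_\tf h)$ along $\partial\Cc$ with $\mu\ge0$, and so $L_\tf\omega\ge0$. Thus all minimizers lie in $P$. At each of them $\nabla\omega=\lambda\nabla h$, and $\lambda>0$ because both functions decrease along $\tf$.

If $P\subset\partial\mathcal X$, take $\omega=V$. This is impossible, because $x^\top\nabla V>0>x^\top\nabla h$ on $\partial\mathcal X$. If $P\subset\partial O_j$, the compact convex set $\tilde AO_j$ misses the origin, so some linear $\omega$ has $L_\tf\omega<0$ on $O_j$. At a minimizer, $\nabla\omega$ is an outer normal of $O_j$, so the minimizer maximizes $\omega$ on $O_j$. Then $\omega$ is constant on $\overline P$ and the rim points are minimizers, a contradiction.

\emph{A passage when $n=2$.} Let $\mathcal R\subset\Int\Omega$ be the set of points reachable from $\{V=c\}$ by piecewise smooth arcs in $\Int\Omega$ along which $V$ has positive derivative. Let $x^*$ maximize $V$ on $\overline{\mathcal R}$.

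Suppose that $x^*$ lies in $\Int\Omega$ or on an obstacle. By convexity, each $y\in\mathcal R$ near $x^*$ is the midpoint of a segment in $\Int\Omega$ of fixed length $2\delta$. We may tilt the segment so that it is not orthogonal to $y$. One of its halves then raises $V$ by at least $\delta^2$, contradicting maximality.

So $x^*$ lies on the outer curve. Moreover, $\nabla V(x^*)$ is an outer normal, since otherwise an inward direction would raise $V$ in the same way. Hence $\tf$ points inward near $x^*$, and a radial segment joins a nearby point of $\mathcal R$ transversally to the outer curve. Rounding corners and reversing the direction gives an arc along which $V$ has negative derivative. Such an arc is simple and cannot oppose $\tf$, so it is a passage.

Theorems~\ref{thm:main} and~\ref{thm:plane} complete the proof.
\end{proof}

\section{Conclusions}

For fully actuated systems satisfying Assumption~\ref{as:rim}, we have determined exactly when a safety filter can preserve the stability of a given nominal controller. In dimension three and higher, the answer is a sign test on the boundary of the safe set. In the plane, a passage is also required. For single-input systems with compact safe sets, we have characterized when the filter can make the whole safe set converge.

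The constructions establish existence. They do not bound the condition number of the weight or the size of the input. For underactuated systems with several inputs, Proposition~\ref{prop:pocket} and Theorem~\ref{thm:real} apply, but we do not have an exact criterion. Input constraints and noncompact boundaries also remain open.

\section{Appendix}

\subsection{Auxiliary result for Section~\ref{sec:general}}

The matrix in the following proof is the BFGS update of the identity, familiar from quasi-Newton methods.

\begin{lemma}[Prescribing the direction of the correction]\label{lem:weight}
Let $K\subset\R^n$ be closed. Let $b,z$ be continuous $\R^m$-valued maps defined near $K$, with $b^\top z>0$ on $K$. Then there is a continuous, symmetric, positive definite $G$ on $\R^n$ with $G^{-1}b=z$ on $K$. It is smooth if $b$ and $z$ are.
\end{lemma}

\begin{proof}
Near $K$, let $H=I-bb^\top/\|b\|^2+zz^\top/(b^\top z)$. Then $Hb=z$ and $H$ is positive semidefinite. If $\xi^\top H\xi=0$, then $\xi$ is parallel to $b$ and orthogonal to $z$, so $\xi=0$. Patch $H$ with the identity away from $K$, and let $G$ be the inverse of the result.
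\end{proof}

\subsection{Auxiliary results for Section~\ref{sec:full}}

\begin{lemma}[Functions along an arc]\label{lem:arc}
Let $\gamma(s)$ be a smooth embedded compact arc that avoids the origin.
\begin{enumerate}
\item If $\tf$ is nowhere tangent to $\gamma$, there is a smooth $\theta$ near $\gamma$ with $\theta(\gamma(s))=0$ and $L_\tf\theta>0$. Near an endpoint, $\theta$ may be taken to be any given function with these properties.
\item If $\dot\gamma$ never opposes $\tf$, there is a smooth $\theta$ near $\gamma$ with $\theta(\gamma(s))=s$ and $L_\tf\theta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take local coordinates $(s,y)$ in which the arc lies in $\{y=0\}$. For a suitable constant vector $\xi$, the function $\xi^\top y$ in case (i), or $s+\xi^\top y$ in case (ii), is a local solution. Patch local solutions $\theta_j$ with a partition of unity $\chi_j$. Since the $\theta_j$ agree on $\gamma$, we have $d\theta=\sum\chi_j\,d\theta_j$ there. So $L_\tf\theta>0$ on $\gamma$, and hence nearby.
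\end{proof}

The last result uses exponential barriers of the kind found in Hopf's proof of the maximum principle.

\begin{lemma}[Removing local minima by lowering]\label{lem:minima}
Let $\overline P$ be a compact connected manifold with boundary, of dimension at least two, with interior $P$. Let $\omega:\overline P\to\R$ be smooth, with $d\omega\ne0$ at the boundary points, and suppose that its minimum is not attained in $P$. Then there is a smooth $\rho\ge0$, with compact support in $P$, such that $\omega-\rho$ is a Morse function without local minima in $P$.
\end{lemma}

\begin{proof}
The critical set $E$ of $\omega$ is a compact subset of $P$, and we may assume that it is nonempty. Fix $c$ with $\min\omega<c<\min_E\omega$. Choose a closed ball $B\subset P$ on which $\omega<c$, and a compact neighborhood $Q\subset P$ of $E$ on which $\omega>c$. Fix a Riemannian metric with Laplacian $\Delta$.

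We first construct a smooth $r\ge0$, with compact support in $P$, such that $\Delta r\ge0$ outside $B$ and $\Delta r>0$ on $Q$. Since $P$ is connected, each $x\in Q$ lies in the interior of a closed coordinate ball $\{\|y\|\le1\}\subset P$ whose center is in the interior of $B$. Let $s=1-\|y\|^2$, and let $r_x=e^{-M/s}$ in the open ball and $r_x=0$ elsewhere. In the open ball,
\[
\Delta r_x=r_x\,s^{-4}\big((M^2-2Ms)\|\nabla s\|^2+Ms^2\Delta s\big).
\]
Outside $B$, the norm $\|\nabla s\|$ is bounded away from zero, so this expression is positive for large $M$. A finite sum of such functions gives $r$.

Now put $U=e^{-\Lambda(\omega-c)}+r$. The Laplacian of the first term is
\[
\big(\Lambda^2\|\nabla\omega\|^2-\Lambda\,\Delta\omega\big)\,e^{-\Lambda(\omega-c)}.
\]
For large $\Lambda$, it is positive outside the interior of $Q$. As $\Lambda\to\infty$, it tends uniformly to $+\infty$ on $B$ and to $0$ on $Q$. Hence $\Delta U>0$ on $\overline P$ for large $\Lambda$.

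Let $\chi$ be a cutoff supported in $P$ and equal to $1$ near $E\cup\supp r$, a set that contains all critical points of $U$. By the density of Morse functions, there is a positive $\zeta$, arbitrarily small in $C^2$, such that $U+\zeta$ is Morse. For small $\zeta$, the function $U'=U+\chi\zeta$ has no critical point where $\chi<1$. It is therefore Morse, and it still satisfies $\Delta U'>0$. In particular, $U'$ has no local maximum in $P$.

Finally, define $\rho$ by $\omega-\rho=c-\Lambda^{-1}\log U'$. We have $U'\ge e^{-\Lambda(\omega-c)}$, with equality outside $\supp\chi$. So $\rho$ is nonnegative and compactly supported in $P$, and $\omega-\rho$ is Morse without local minima in $P$.
\end{proof}

\end{document}
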